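\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}[theorem]{Result}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\bf Proof}\hspace{0.5em}}{\null\hfill$\square$\par\medskip}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fqn}{\mathbb F_{q^n}}
\newcommand{\K}{\mathbb K}
\newcommand{\PG}{{\rm PG}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\si}{\Sigma_\infty}
\newcommand{\Hi}{H_\infty}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\p}{\mathfrak p}

\begin{document}

\title{A characterisation of $\Fq$-conics and $\Fq$-normal rational curves of $\PG(r,q^n)$}
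\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Keywords: Bruck-Bose representation, regular spreads, $\Fq$-conics, normal rational curves, osculating spaces.
AMS code: 51E20

\begin{abstract}
We determine the curves of $\PG(rn,q)$ that represent, in the sense of Bruck and Bose, the normal rational curves of $\Fq$-subgeometries of $\PG(r,q^n)$. Each curve is given a total weight, which records how its osculating spaces at infinity lie relative to the transversals of the spread. A curve spanning a $d$-space of $\PG(r,q^n)$ has total weight at least $nd$, and the curves we seek are those attaining this bound. The case $r=d=2$ settles a conjecture of Barwick, Jackson and Wild. Every $\Fq$-conic of $\PG(2,q^n)$ gives an $n$-special normal rational curve, as they predicted. The converse fails for every $n\geq2$, including the case $n=3$ stated by them as a theorem, and we identify the exceptions exactly.
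\end{abstract}

\section{Introduction}

By an $\Fq$-conic of $\PG(2,q^n)$ we mean a non-degenerate conic of a subplane of order $q$. The Bruck-Bose representation of $\PG(2,q^n)$ is built from a regular $(n-1)$-spread $\cS$ in a hyperplane $\si$ of $\PG(2n,q)$, and it is natural to ask which sets represent $\Fq$-conics. For $n=2$ this was studied by Quinn \cite{Quinn} and by Barwick, Jackson and Wild \cite{BJW1,BJW2}. The latter authors treated $n=3$ in \cite{BJW}, where they also proposed the following definitions for general $n$.

Let $P$ be a point of $\si$ over an extension field. Its \emph{weight} $w(P)$ is the least number of transversal lines of $\cS$ whose span contains $P$. Let $o(P)$ be the number of conjugates of $P$ over $\Fq$. Put $s(P)=1$ if $P$ is in the extension of an element of $\cS$, and $s(P)=2$ if not. Then $P$ is \emph{$\cS$-good} if $w(P)o(P)=n\,s(P)$. A normal rational curve not contained in $\si$ is \emph{$n$-special} if its points at infinity are $\cS$-good and their weights, counted with multiplicity, add up to $2n$.

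\begin{result}\label{res-bjw} {\rm\cite[Lemma 6.1]{BJW}}
For $q\geq8$, every $\Fq$-conic of $\PG(2,q^3)$ is represented by a $3$-special normal rational curve of $\PG(6,q)$.
\end{result}

The main theorem of \cite{BJW} asserts this together with its converse, and \cite[Section 7]{BJW} conjectures both directions for every $n$. We prove the first direction for every $n$, and show that the converse needs two further conditions.

The weights of the points do not carry enough information when the curve touches $\si$. So we define the weight of a \emph{subspace} of $\si$ in the same way as for a point. If a normal rational curve $\N$ meets $\si$ with multiplicity $m(P)$ at $P$, then its osculating spaces $O_0(P)=P,\ O_1(P),\ldots,O_{m(P)-1}(P)$ lie in $\si$. The \emph{total weight} of $\N$ is
$$W(\N)=\sum_{P\in\N\cap\si}\ \sum_{j=0}^{m(P)-1}w(O_j(P)).$$

\begin{theorem}\label{thm-conic}
Let $n\geq2$ and $q\geq 2n+2$. For a normal rational curve $\N$ of $\PG(2n,q)$ not contained in $\si$, the following are equivalent.
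\begin{enumerate}
\item $\N$ corresponds to an $\Fq$-conic of $\PG(2,q^n)$.
\item $\N$ lies in no $n$-space through an element of $\cS$, and $W(\N)=2n$.
\item $\N$ is $n$-special, $\N$ lies in no $n$-space through an element of $\cS$, and each repeated point at infinity of $\N$ has the same weight as its tangent line.
\end{enumerate}
For every $n\geq2$, neither of the last two conditions in part 3 can be omitted.
\end{theorem}

In particular, the main theorem of \cite{BJW} is not correct as stated. The exceptions are not rare: for fixed $n$ and large $q$, almost all $n$-special curves are exceptions (Theorem~\ref{thm-count}).

Theorem~\ref{thm-conic} comes from a result that holds in every dimension, and that does not assume the curve to be normal or rational. Represent $\PG(r,q^n)$, with hyperplane at infinity $\Hi$, in $\PG(rn,q)$. The \emph{rank} $\rho(\X)$ of a curve $\X$ of $\PG(rn,q)$ is the least dimension of a subspace of $\PG(r,q^n)$ whose representation contains $\X$. The total weight of $\X$ is defined as above, using branches in place of points.

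\begin{theorem}\label{thm-main}
Let $n\geq2$ and $1\leq d\leq r$, and let $q$ be any prime power.
\begin{enumerate}
\item An absolutely irreducible curve $\X$ of $\PG(rn,q)$ of rank $d$, not contained in $\si$, has $W(\X)\geq nd$. If equality holds, then $\X$ is a normal rational curve and corresponds to an $\Fq$-normal rational curve of degree $d$ of $\PG(r,q^n)$.
\item Every $\Fq$-normal rational curve of degree $d$ of $\PG(r,q^n)$ not contained in $\Hi$ corresponds to a normal rational curve of rank $d$ and total weight $nd$.
\item Let $q\geq nd+2$. A normal rational curve $\N\not\subset\si$ corresponds to an $\Fq$-normal rational curve of degree $d$ not contained in $\Hi$ if and only if $\rho(\N)=d$ and $W(\N)=nd$. This equivalence fails whenever $\max\{4,d+2\}\leq q\leq nd+1$.
\end{enumerate}
\end{theorem}

The case $d=1$ concerns $\Fq$-sublines. Lavrauw and Zanella \cite{LZ} showed that these give normal rational curves, and Rottey, Sheekey and Van de Voorde \cite[Theorem 2.6]{RSV} characterised the curves arising from exterior sublines for $q\geq n$. We use the coordinates of \cite{RSV}, and Theorem~\ref{thm-forward} extends the computation made there. The idea of adding weights at infinity is due to Barwick, Jackson and Wild \cite{BJW2,BJW}. Our main observation is that $W(\X)/n$ is the degree of a divisor on $\X$, which makes it unnecessary to distinguish the positions of the subgeometry.

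Section~\ref{sec-prelim} fixes coordinates and notation. Section~\ref{sec-forward} shows that $\Fq$-normal rational curves are represented by normal rational curves. Section~\ref{sec-weight} defines and evaluates the total weight, and Section~\ref{sec-char} proves Theorem~\ref{thm-main}. In Section~\ref{sec-conics} we specialise to conics, prove Theorem~\ref{thm-conic}, and describe the exceptions to the conjecture.

\section{Preliminaries}\label{sec-prelim}

Throughout, $n\geq2$ and $\K$ is an algebraic closure of $\Fq$. A \emph{curve} of $\PG(N,q)$ is an absolutely irreducible projective curve defined over $\Fq$. Its points are taken over $\K$ unless we speak of $\Fq$-points.

\subsection{Normal rational curves}

A \emph{normal parametrisation} of degree $k\geq1$ over a field $F$ is a map $(f_0:\cdots:f_N)$, where the $f_j$ are binary forms over $F$ that span the space of all binary forms of degree $k$. It is an isomorphism from $\PG(1,\K)$ onto its image. The image spans a $k$-space, and any $k+1$ of its points are independent. As in \cite{BJW}, when $F=\Fq$ we call the image a \emph{$k$-dim nrc} of $\PG(N,q)$. We regard it as an algebraic curve, so no relation between $k$ and $q$ is needed.

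\begin{result}\label{res-unique} {\rm\cite[Theorem 1.18]{Harris}}
Any $k+3$ points in general position in $\PG(k,\K)$ lie on exactly one normal rational curve of degree $k$.
\end{result}

An \emph{$\Fq$-normal rational curve of degree $d$} of $\PG(r,q^n)$ is a set $\bar\C=\varphi(\PG(1,q))$, where $\varphi=(f_0:\cdots:f_r)$ is a normal parametrisation of degree $d$ over $\Fqn$. In other words, $\bar\C$ is a normal rational curve of a subgeometry $\PG(d,q)$. For $d=1$ these are the $\Fq$-sublines, and for $d=r=2$ they are the $\Fq$-conics.

\subsection{The Bruck-Bose representation of $\PG(r,q^n)$}

Let $\PG(rn,q)$ be the projective space of the $\Fq$-space $\Fq\oplus\Fqn^r$. Define
$$\beta\colon\PG(rn,q)\longrightarrow\PG(r,q^n),\qquad \langle(c,v)\rangle_{\Fq}\longmapsto\langle(c,v)\rangle_{\Fqn}.$$
In both spaces the hyperplane at infinity, $\si$ or $\Hi$, has equation $c=0$. The map $\beta$ is a bijection on affine points. Its fibres over $\Hi$ form a regular $(n-1)$-spread $\cS$ of $\si$, and we write $[v]$ for the fibre over $\langle(0,v)\rangle$. A $d$-space not contained in $\Hi$ is represented by the $nd$-space spanned by the preimages of its affine points. For $r=2$ this is the construction of Andr\'e \cite{Andre} and Bruck and Bose \cite{BB}; for general $r$ see \cite{BC}.

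Following the usual convention, a curve $\X$ \emph{corresponds} to a set $\bar\C$ if $\beta$ maps the affine $\Fq$-points of $\X$ onto the affine points of $\bar\C$.

Embed $\PG(rn,q)$ in $\PG(rn,\K)$ by
$$(c,v)\longmapsto(c;\,v,\,v^q,\ldots,v^{q^{n-1}}),$$
with powers taken entrywise. This takes an $\Fq$-basis to a $\K$-basis. A point of $\PG(rn,\K)$ is written $(c;v_0,\ldots,v_{n-1})$, and we call $v_i\in\K^r$ its $i$th \emph{block}, reading $i$ modulo $n$. Conjugation over $\Fq$ is the map
$$\sigma\colon(c;v_0,\ldots,v_{n-1})\longmapsto(c^q;v_{n-1}^q,v_0^q,\ldots,v_{n-2}^q).$$
The \emph{transversal} $g_i$ of $\cS$ consists of the points of $\si$ in which only the $i$th block is non-zero. The transversals are independent $(r-1)$-spaces spanning $\si$, and $\sigma(g_i)=g_{i+1}$. The extension of the spread element $[v]$ consists of the points
\begin{equation}\label{eq-spread}
(0;\,c_0v,\,c_1v^q,\ldots,c_{n-1}v^{q^{n-1}}),\qquad c_i\in\K.
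\end{equation}

\subsection{Divisors attached to a curve}\label{sec-div}

Let $\X$ be a curve of $\PG(rn,q)$ not contained in $\si$. Places (or branches) and divisors are those of the function field $\K(\X)$. We write $D(\p)$ for the coefficient of a place $\p$ in a divisor $D$, and $\cL(D)$ for the space of functions $f$ with ${\rm div}f\geq-D$, together with $0$. We need one standard fact, for which see \cite[Chapters 1, 3 and 5]{St}.

\begin{result}\label{res-rr}
If $D\geq0$ has positive degree, then $\dim\cL(D)\leq\deg D+1$. If equality holds, then $\X$ has genus $0$, and consequently $\Fq(\X)=\Fq(t)$ for some $t$.
\end{result}

We also write $\sigma$ for the automorphism of $\K(\X)$ that fixes $\Fq(\X)$ and raises constants to the $q$th power, and for its action on places. On the line $\PG(1,\K)=\K\cup\{\infty\}$ this action is $\theta\mapsto\theta^q$.

The affine coordinate functions of $\X$ form a vector
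$$\xi=(1;\,x^{(0)},\ldots,x^{(n-1)}),\qquad x^{(i)}=\sigma^i(x),\quad x=(x_1,\ldots,x_r)\in\Fqn(\X)^r.$$
Let $V_i$ be the $\K$-span of $1$ and the entries of $x^{(i)}$. Let $D_i$ be the least divisor with $V_i\subseteq\cL(D_i)$, that is, the divisor of poles of $x^{(i)}$. Then
$$V_i=\sigma^i(V_0),\qquad D_i=\sigma^i(D_0),\qquad \sigma^n(D_0)=D_0.$$
The hyperplane $\si$ cuts out the divisor $E=\max\{D_0,\ldots,D_{n-1}\}$, where the maximum is taken place by place.

\begin{lemma}\label{lem-rank}
$\dim V_0=\rho(\X)+1$.
\end{lemma}

\begin{proof}
A hyperplane of $\PG(r,q^n)$ with affine equation $a_0+\sum a_jx_j=0$ is represented by the subspace defined by this equation and its conjugates. So that subspace contains $\X$ exactly when $a_0+\sum a_jx_j=0$ in $\Fqn(\X)$. Hence $1,x_1,\ldots,x_r$ span a space of dimension $\rho(\X)+1$ over $\Fqn$. As $\X$ is absolutely irreducible, $\Fqn(\X)$ and $\K$ are linearly disjoint over $\Fqn$, so the dimension over $\K$ is the same.
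\end{proof}

\section{$\Fq$-normal rational curves in the Bruck-Bose representation}\label{sec-forward}

Let $\varphi=(f_0:\cdots:f_r)$ be a normal parametrisation of degree $d$ over $\Fqn$ with $f_0\neq0$. Put $x=(f_1/f_0,\ldots,f_r/f_0)\in\Fqn(t)^r$. The vector $(1;x,\sigma(x),\ldots,\sigma^{n-1}(x))$ gives a map $\nu\colon\PG(1,\K)\to\PG(rn,\K)$ that is defined over $\Fq$. Let $\N_\varphi$ be its image.

\begin{theorem}\label{thm-forward}
The map $\nu$ is a normal parametrisation over $\Fq$, and $\beta(\nu(z))=\varphi(z)$ for all $z\in\PG(1,q)$. Thus $\N_\varphi$ is an nrc corresponding to $\varphi(\PG(1,q))$. It has rank $d$, its divisor $D_0$ is the divisor of zeros of $f_0$, and its dimension is
$$k=\deg E=\sum_\Omega|\Omega|\max_{\theta\in\Omega}D_0(\theta),$$
where $\Omega$ runs over the orbits of $\sigma$ on $\PG(1,\K)$.
\end{theorem}

\begin{proof}
Define $V_i$, $D_i$ and $E$ from $x$ as in Section~\ref{sec-div}. Since the $f_j$ span the forms of degree $d$, the divisor $D_0$ is the divisor of zeros of $f_0$, and $V_0=\cL(D_0)$. Therefore $V_i=\cL(D_i)$ for all $i$.

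For any divisor $D\geq0$ on the line, partial fractions give the following basis of $\cL(D)$:
\begin{equation}\label{eq-pf}
1,\qquad (t-\theta)^{-j}\quad(\theta\in\K,\ 1\leq j\leq D(\theta)),\qquad t^j\quad(1\leq j\leq D(\infty)).
\end{equation}
The basis for $E$ is the union of the bases for the $D_i$. Hence
$$V_0+\cdots+V_{n-1}=\cL(E),$$
that is, the coordinate functions of $\nu$ span $\cL(E)$. As $\sigma$ fixes $E$, there is a form $F$ over $\Fq$ of degree $k=\deg E$ with divisor of zeros $E$. Take the coordinate functions with respect to an $\Fq$-basis and multiply them by $F$. We obtain forms over $\Fq$ that span all forms of degree $k$, so $\nu$ is a normal parametrisation. The formula for $k$ follows from $D_i=\sigma^i(D_0)$, and the rank is $d$ by Lemma~\ref{lem-rank}.

Finally let $z\in\PG(1,q)$, with local parameter $u\in\Fq(t)$. Since $\sigma$ fixes $z$, all the $D_i$ have the same coefficient $m$ at $z$. The value of $u^m(1,x)$ at $z$ is a non-zero vector $(c,v)\in\Fq\oplus\Fqn^r$ that represents $\varphi(z)$. The value of $u^m\xi$ is then $(c;v,v^q,\ldots,v^{q^{n-1}})$, and this represents $\nu(z)$. So $\beta(\nu(z))=\varphi(z)$.
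\end{proof}

\section{Defining the total weight of a curve}\label{sec-weight}

Let $\X$ be a curve of $\PG(rn,q)$ not contained in $\si$, and let $\p$ be a place with local parameter $u$. With $m=E(\p)$, expand
$$u^m\xi=\xi_0+\xi_1u+\xi_2u^2+\cdots,\qquad \xi_0\neq0,$$
and put $O_j(\p)=\langle\xi_0,\ldots,\xi_j\rangle$. This is the intersection of the hyperplanes that meet the branch $\p$ with multiplicity greater than $j$, so it does not depend on $u$. It lies in $\si$ exactly when $j<m$. On an nrc, places are the same as points, and $O_j(P)$ is the osculating $j$-space at $P$. In particular $O_1(P)$ is the tangent line.

\begin{definition}\label{def-weight}
The {\sf weight} $w(U)$ of a subspace $U$ of the extension of $\si$ is the least number of transversals whose span contains $U$. Equivalently, it is the number of blocks that are not identically zero on $U$. The {\sf total weight} of $\X$ is
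$$W(\X)=\sum_\p\ \sum_{0\leq j<E(\p)}w(O_j(\p)).$$
We call $\X$ {\sf $d$-minimal} if $\rho(\X)=d$ and $W(\X)=nd$.
\end{definition}

A point lies in the span of $i$ transversals if and only if it lies in an $(i-1)$-space that meets $i$ transversals. So for points, $w$ is the weight of \cite[Section 7]{BJW}. If $\X$ meets $\si$ transversally, then $W(\X)$ is simply the sum of the weights of its points at infinity.

\begin{theorem}\label{thm-weight}
For every place $\p$ and every $j$ with $0\leq j<E(\p)$,
\begin{equation}\label{eq-local}
w(O_j(\p))=\bigl|\{\,i \mid D_i(\p)\geq E(\p)-j\,\}\bigr|.
\end{equation}
Consequently $W(\X)=n\deg D_0$.
\end{theorem}

\begin{proof}
Let $m=E(\p)$. The $i$th block of $u^m\xi$ is $u^mx^{(i)}$. Its order at $\p$ is exactly $m-D_i(\p)$ if $D_i(\p)>0$, and is at least $m$ if $D_i(\p)=0$. So for $j<m$, the $i$th block is non-zero in one of $\xi_0,\ldots,\xi_j$ if and only if $m-D_i(\p)\leq j$. This proves (\ref{eq-local}).

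As $j$ runs from $0$ to $m-1$, the index $i$ is counted in (\ref{eq-local}) exactly $D_i(\p)$ times. Summing over $\p$ gives $W(\X)=\sum_i\deg D_i$. The $n$ divisors $D_i$ are conjugate, so they have the same degree.
\end{proof}

Together with Theorem~\ref{thm-forward}, this gives the following.

\begin{corollary}\label{cor-min}
If $\varphi$ has degree $d$, then $\N_\varphi$ is $d$-minimal.
\end{corollary}

\section{Characterising $\Fq$-normal rational curves}\label{sec-char}

\subsection{Minimal curves}

\begin{lemma}\label{lem-converse}
Let $\X\not\subset\si$ be a curve of rank $d$. Then $W(\X)\geq nd$. If equality holds, then $\Fq(\X)$ is a rational function field. Moreover, for each generator $t$ of this field, $(1:x_1:\cdots:x_r)$ is a normal parametrisation $\varphi$ of degree $d$ over $\Fqn$ in the parameter $t$, and $\X=\N_\varphi$.
\end{lemma}

\begin{proof}
The function $x$ is not constant, so $\deg D_0>0$. By Lemma~\ref{lem-rank}, Result~\ref{res-rr} and Theorem~\ref{thm-weight},
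$$d+1=\dim V_0\leq\dim\cL(D_0)\leq\deg D_0+1=\frac{W(\X)}{n}+1.$$
Suppose that $W(\X)=nd$. Then $\deg D_0=d$ and $V_0=\cL(D_0)$, and $\Fq(\X)=\Fq(t)$ by Result~\ref{res-rr}. Since $\sigma^n$ fixes $D_0$, there is a binary form $f_0$ of degree $d$ over $\Fqn$ whose divisor of zeros is $D_0$. Each $f_j=f_0x_j$ is a form of degree $d$ over $\Fqn$, or is zero. As $V_0=\cL(D_0)$, the forms $f_0,\ldots,f_r$ span all forms of degree $d$. So $\varphi=(f_0:\cdots:f_r)$ is a normal parametrisation. The curves $\X$ and $\N_\varphi$ have the same coordinate functions $\xi$, and hence are equal.
\end{proof}

\subsection{The size of the field}

It remains to decide when the affine $\Fq$-points of $\N_\varphi$ can lie on a second nrc.

\begin{lemma}\label{lem-unique}
Let $\varphi$ have degree $d$, with $f_0\neq0$, and let $q\geq nd+2$. Then $\N_\varphi$ is the only nrc that corresponds to $\varphi(\PG(1,q))$.
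\end{lemma}

\begin{proof}
Let $k$ be the dimension of $\N_\varphi$, and let $e$ be the degree of the part of $D_0$ supported on $\PG(1,q)$. This part is common to all the $D_i$, so $k\leq e+n(d-e)$. Therefore
$$k+e\leq 2e+n(d-e)\leq nd.$$
At most $e$ of the $\Fq$-points of $\N_\varphi$ are at infinity. So at least $q+1-e\geq k+3$ of them are affine, and these span a $k$-space.

Suppose these points lie on a $k'$-dim nrc $\N$. Then $k'\geq k$. If $k'>k$, any $k+2$ of the points would be independent, which is impossible in a $k$-space. So the two curves span the same $k$-space, and $\N=\N_\varphi$ by Result~\ref{res-unique}.
\end{proof}

\begin{lemma}\label{lem-sharp}
If $\max\{4,d+2\}\leq q\leq nd+1$, then there is an nrc that is not $d$-minimal but corresponds to an $\Fq$-normal rational curve of degree $d$ disjoint from $\Hi$.
\end{lemma}

\begin{proof}
Choose $\theta$ of degree $nd$ over $\Fq$. Its minimal polynomial over $\Fqn$ has degree $d$; use it as $f_0$ in a normal parametrisation $\varphi$. By Theorem~\ref{thm-forward}, $\N_\varphi$ has dimension $nd$ and all its $\Fq$-points are affine. There are $q+1\leq nd+2$ of them, so they are independent or form a frame of the span of $\N_\varphi$.

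Let $\tau$ be a transposition of $\PG(1,q)$. By the previous sentence, there is a projectivity $\gamma$ of this span, defined over $\Fq$, with $\gamma(\nu(z))=\nu(\tau(z))$ for all $z\in\PG(1,q)$. The nrc $\N=\gamma(\N_\varphi)$ has the same $\Fq$-points as $\N_\varphi$, so it corresponds to $\varphi(\PG(1,q))$.

Suppose $\N$ is $d$-minimal. Apply Lemma~\ref{lem-converse} with the parameter given by $\gamma\circ\nu$, and then Theorem~\ref{thm-forward}. We obtain a normal parametrisation $\varphi'$ of degree $d$ with $\varphi'(z)=\varphi(\tau(z))$ for all $z\in\PG(1,q)$. The images of $\varphi$ and $\varphi'$ over $\K$ share $q+1\geq d+3$ points, so they coincide by Result~\ref{res-unique}. Hence $\varphi^{-1}\circ\varphi'$ is a projectivity of $\PG(1,\K)$ that induces $\tau$. It fixes $q-1\geq3$ points and is not the identity, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

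Part 1 follows from Lemma~\ref{lem-converse} and Theorem~\ref{thm-forward}. Part 2 follows from Theorem~\ref{thm-forward} and Corollary~\ref{cor-min}.

For part 3, let $q\geq nd+2$. A $d$-minimal nrc corresponds to an $\Fq$-normal rational curve of degree $d$ by part 1. That curve is not contained in $\Hi$, because $f_0$ has at most $d<q+1$ zeros. Conversely, suppose $\N$ corresponds to $\varphi(\PG(1,q))\not\subset\Hi$. Then $\N=\N_\varphi$ by Lemma~\ref{lem-unique}, so $\N$ is $d$-minimal by Corollary~\ref{cor-min}. The last assertion is Lemma~\ref{lem-sharp}.\hfill$\square$

\section{$\Fq$-conics and $n$-special normal rational curves}\label{sec-conics}

In this section $r=2$. A curve then has rank $2$ exactly when it lies in no $n$-space through an element of $\cS$.

\subsection{$\Fq$-conics}

Let $\varphi$ be a normal parametrisation of degree $2$, and let $\theta,\eta\in\PG(1,\K)$ be the zeros of $f_0$. Let $a$ and $b$ be the sizes of their orbits under $\sigma$.

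\begin{theorem}\label{thm-types}
The $k$-dim nrc $\N_\varphi$ is $n$-special, and has one of the following types.
\begin{enumerate}
\item[{\rm I.}] $\theta$ and $\eta$ are not conjugate. Then $a$ and $b$ divide $n$, and $k=a+b$. At infinity there are $a$ conjugate simple points of weight $n/a$, and $b$ conjugate simple points of weight $n/b$. All have $s=1$.
\item[{\rm II.}] $\theta=\eta$. Then $a$ divides $n$, and $k=2a$. At infinity there are $a$ conjugate double points with $s=1$. These points and their tangent lines have weight $n/a$.
\item[{\rm III.}] $\theta$ and $\eta$ are distinct and conjugate. Then $a\geq2$ divides $2n$, and $k=a$. At infinity there are $a$ conjugate simple points of weight $2n/a$, with $s=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $\sigma^n$ either fixes or interchanges $\theta$ and $\eta$, which gives the divisibility statements. Theorem~\ref{thm-forward} gives $k$ and the multiplicities. Since $\nu$ is an isomorphism defined over $\Fq$, we have $o(\nu(\theta))=a$ and $o(\nu(\eta))=b$. Note that $\sigma$ preserves $w$ and $s$.

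In types I and II, $D_i(\theta)=E(\theta)$ if $a$ divides $i$, and $D_i(\theta)=0$ otherwise. So the weights are given by (\ref{eq-local}). Choose coordinates for $\theta$ in $\mathbb F_{q^a}$, and put $v=(f_1(\theta),f_2(\theta))\in\Fqn^2$. When $a$ divides $i$, the $i$th block of $\nu(\theta)$ is proportional to $((\sigma^if_1)(\theta),(\sigma^if_2)(\theta))=v^{q^i}$. The other blocks vanish, so $s(\nu(\theta))=1$ by (\ref{eq-spread}). The same argument applies to $\eta$.

In type III, the $a$ points at infinity have equal weights, with sum $W(\N_\varphi)=2n$. If one of them were in an extended spread element, all of them would be in it. They span the $(k-1)$-space in which $\langle\N_\varphi\rangle$ meets $\si$. So $\N_\varphi$ would lie in an $n$-space through that element, whereas it has rank $2$. Hence $s=2$.

In each type, every point at infinity satisfies $w\,o=n\,s$, and the weights counted with multiplicity add up to $2n$.
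\end{proof}

\begin{corollary}\label{cor-dims}
The dimensions of the curves $\N_\varphi$ are precisely the sums of two divisors of $n$ (possibly equal) and the divisors of $2n$ other than $1$. For $n$ prime, they are $2$, $n$, $n+1$ and $2n$.
\end{corollary}

\begin{proof}
Any divisor $\theta+\eta$ fixed by $\sigma^n$ is the divisor of zeros of some $f_0$, and $f_0$ extends to a basis of the quadratic forms. Use type I for a sum of distinct divisors and type II for a sum of equal ones. For a divisor $a\geq2$ of $2n$, use type III with $\theta$ of degree $a$. Take $\eta=\theta^q$ if $a$ divides $n$, and $\eta=\theta^{q^n}$ otherwise.
\end{proof}

\subsection{$n$-special nrcs}

\begin{lemma}\label{lem-special}
The points at infinity of an $n$-special nrc $\N$ form one of the following: two orbits of simple points with $s=1$; one orbit of double points with $s=1$; or one orbit of simple points with $s=2$. Moreover,
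$$W(\N)=2n+\sum_{P\ {\rm double}}\bigl(w(O_1(P))-w(P)\bigr),$$
and every term of this sum is non-negative.
\end{lemma}

\begin{proof}
The orbit of $P$ contributes $m(P)o(P)w(P)=n\,m(P)s(P)$ to a sum that equals $2n$. So the numbers $m(P)s(P)$, one for each orbit, add up to $2$. This gives the three cases. The formula now follows from Definition~\ref{def-weight}, and its terms are non-negative because $P\in O_1(P)$.
\end{proof}

The next two examples are $n$-special for every $n\geq2$, but are not $2$-minimal.

\begin{example}\label{ex-line}{\rm
Take a non-degenerate conic with two distinct $\Fq$-points at infinity, in a plane that meets $\si$ in a line of a spread element. Each of the two points has $w=n$ and $o=s=1$. So the conic is $n$-special, and it has no repeated point at infinity. However, it has rank $1$, and it corresponds to a set of collinear points.}
\end{example}

\begin{example}\label{ex-cubic}{\rm
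Let $\theta$ have degree $n$ over $\Fq$, and let $\N$ be the curve given by
$$x=\left(\frac1{(t-\theta)^2},\ \frac1{t-\theta^q}\right).$$
Here $D_0=2(\theta)+(\theta^q)$ and $E=2\sum_i(\theta^{q^i})$. The entries of $\xi$ are exactly the basis (\ref{eq-pf}) of $\cL(E)$, so $\N$ is a $2n$-dim nrc of rank $2$.

The curve meets $\si$ doubly at the point $(0;(1,0),0,\ldots,0)$ of $g_0$ and at its conjugates. These points have $w=1$, $o=n$ and $s=1$, so $\N$ is $n$-special. By (\ref{eq-local}) their tangent lines have weight $2$, so $W(\N)=3n$.

One can also see the failure directly. The $q+1$ $\Fq$-points of $\N$ are affine, and their images under $\beta$ lie on the irreducible cubic
$$x_1\bigl(1+(\theta^q-\theta)x_2\bigr)^2=x_2^2.$$
At most six of them lie on a non-degenerate conic, so $\N$ does not correspond to an $\Fq$-conic when $q\geq7$.}
\end{example}

For $n=3$, both examples contradict \cite[Theorem 1.2]{BJW}. Example~\ref{ex-line} is missed in \cite[Lemma 6.5]{BJW}, where the line at infinity of the plane of the conic is taken not to lie in a spread plane. Example~\ref{ex-cubic} is missed in \cite[Lemma 6.2]{BJW}, where two curves are identified through nine common points. When the points at infinity are repeated, only six of these are distinct, and the tangent lines need not agree.

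\subsection{Proof of Theorem~\ref{thm-conic}}

Condition 2 says that $\N$ is $2$-minimal, and an $\Fq$-conic is never contained in a line. So conditions 1 and 2 are equivalent by Theorem~\ref{thm-main}(3).

If condition 2 holds, then $\N=\N_\varphi$ by Lemma~\ref{lem-converse}, and Theorem~\ref{thm-types} gives condition 3. If condition 3 holds, then $W(\N)=2n$ by Lemma~\ref{lem-special}, which gives condition 2.

Examples~\ref{ex-line} and~\ref{ex-cubic} each violate just one requirement of condition 3, which proves the final assertion.\hfill$\square$

\subsection{The exceptional curves}

We can now say in exactly which dimensions the conjecture holds as originally stated.

\begin{theorem}\label{thm-except}
Let $q\geq2n+2$. There is an $n$-special $k$-dim nrc that does not correspond to an $\Fq$-conic if and only if $k=2n$ or $k=a+b$, where $a$ and $b$ are divisors of $n$ smaller than $n$.
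\end{theorem}

\begin{proof}
Let $\N$ be such a curve. By Theorem~\ref{thm-conic}, it has rank $1$ or has a repeated point at infinity. In both cases Lemma~\ref{lem-special} shows that all its points at infinity have $s=1$. They are $\cS$-good, so their orbit sizes divide $n$. If the rank is $1$, then $k=a+b\leq n$ for divisors $a,b$ of $n$. If there is a repeated point, then $k=2a$ for a divisor $a$ of $n$. So $k$ is as stated.

Conversely, Example~\ref{ex-cubic} deals with $k=2n$. Let $k=a+b$ with $a,b<n$ dividing $n$, so that $k\leq n$. Take a $k$-dim curve $\N_\varphi$ of type I or II, as in Corollary~\ref{cor-dims}. Its span meets $\si$ in fewer than $q^n+1$ points over $\Fq$, so it is disjoint from some spread element $[u]$.

Let $\mu$ be an $\Fqn$-linear map of $\Fqn^2$ to itself with kernel $\langle u\rangle$. The $\Fq$-linear map $(c,v)\mapsto(c,\mu v)$ is injective on the span of $\N_\varphi$. It therefore takes $\N_\varphi$ to a $k$-dim nrc $\N$ of rank $1$, and it preserves multiplicities and orbit sizes at infinity. Each point at infinity of $\N_\varphi$ has the form (\ref{eq-spread}). Its image is obtained by replacing $v$ with $\mu v$, which is non-zero by injectivity. So $w$ and $s$ are also preserved, and $\N$ is $n$-special. As it has rank $1$, it does not correspond to an $\Fq$-conic.
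\end{proof}

For $n=3$, the characterisation in \cite{BJW} is thus correct for $k=3$ and $k=4$, and needs the extra conditions for $k=2$ and $k=6$.

Let $\T$ be the set of $2n$-dim nrcs that meet $\si$ in $n$ double points, one on each transversal. These points are conjugate, with $w=1$ and $o=n$. They are fixed by $\sigma^n$, so they have $s=1$ by (\ref{eq-spread}). Hence every member of $\T$ is $n$-special.

\begin{theorem}\label{thm-count}
Let $I$ be the number of elements of $\Fqn$ of degree $n$ over $\Fq$. Then
$$|\T|=\frac{I\,q^{n^2+2n}\,(q^{2n}-1)\,|\GL(n,q)|}{q^3-q},$$
while the number of $2$-minimal curves is $|\PGL(3,q^n)|/(q^3-q)$. For fixed $n\geq2$ and $q\to\infty$, the proportion of $n$-special nrcs that correspond to $\Fq$-conics is $O(q^{3n-2n^2})$, and so tends to $0$.
\end{theorem}

\begin{proof}
Each nrc has $q^3-q$ normal parametrisations over $\Fq$, counted as maps. The parametrised $2$-minimal curves are in bijection with the maps $\varphi$, by Corollary~\ref{cor-min} and Lemma~\ref{lem-converse}. There are $|\PGL(3,q^n)|$ of these.

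Consider a parametrised member of $\T$, and let $\theta$ be the parameter of its point on $g_0$. Then $\theta$ has degree $n$ over $\Fq$. By (\ref{eq-local}), $D_i$ is the only one of the $n$ divisors with coefficient $2$ at $\theta^{q^i}$. Hence
$$x=C+\frac{A}{(t-\theta)^2}+\sum_{j=0}^{n-1}\frac{B_j}{t-\theta^{q^j}},\qquad A,B_j,C\in\Fqn^2,\quad A\neq0.$$
Conversely, such an $x$ parametrises a member of $\T$ exactly when the $2n+1$ entries of $\xi$ are linearly independent, since they then form a basis of $\cL(E)$.

There are $I\,q^{2n}(q^{2n}-1)$ choices for $\theta$, $C$ and $A$. A change of basis of $\Fqn^2$ does not alter the spaces $V_i$, so we may assume $A=(1,0)$. Write $B_j=(a_j,b_j)$. Among the entries of $\xi$, only $x_1^{(i)}$ has a double pole at $\theta^{q^i}$. So the entries are independent if and only if $1,x_2^{(0)},\ldots,x_2^{(n-1)}$ are independent. This holds if and only if the matrix $(b_{j-i}^{q^i})_{i,j}$ is non-singular.

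By Dickson's criterion \cite[Chapter 7]{LN}, the matrix is non-singular exactly when the $\Fq$-linear map $z\mapsto\sum b_jz^{q^j}$ of $\Fqn$ is invertible. Every $\Fq$-linear map of $\Fqn$ has a unique expression of this form, so there are $|\GL(n,q)|$ choices for the $b_j$. The $a_j$ are arbitrary, giving $q^{n^2}$ choices. This proves the formula for $|\T|$.

The two counts are asymptotic to $q^{2n^2+5n-3}$ and $q^{8n-3}$ respectively. For $q\geq2n+2$, the $2$-minimal curves are exactly the nrcs that correspond to $\Fq$-conics, and the last statement follows.
\end{proof}

\section{Conclusion}

For curves that meet $\si$ transversally and do not lie in a line of the Bruck-Bose plane, the conjecture of \cite{BJW} is true for all $n$ and all $q\geq2n+2$. In that case the $\cS$-good condition is even redundant, since it follows from the weights adding up to $2n$. In general the sum of the weights must be replaced by the total weight and the rank must be prescribed. In this form the characterisation extends to $\Fq$-normal rational curves of every degree in every dimension.

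The total weight is defined here only for curves. It would be interesting to have a similar characterisation for objects whose representations have higher dimension, such as exterior $\Fq$-subplanes, or conics of subplanes over an intermediate field.

\end{document}
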